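\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\egen}{eg}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Rbb}{\mathbb{R}}

\title{Locally planar embeddings of minimum genus:\\
a threshold and a polynomial algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that an $r$-locally planar embedding has minimum genus if its faces of length more than $r$ are at least $2\log_2(r+1)+6$ apart, and that this is best possible up to a constant factor. This addresses a question of Carmesin. We also show that one linear program, built from local matroids, computes the genus of every graph that has an embedding of large edge-width for \emph{some} choice of edge lengths. For 3-connected graphs with an embedding of face-width $k$, it determines the genus up to a factor $1+O(1/k)$ and an additive constant.
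\end{abstract}

\section{Introduction}

When can one see locally that an embedding of a graph is globally optimal? Computing the genus of a graph is NP-hard \cite{T89,T93}. Still, Thomassen \cite{T90} showed that an embedding has minimum genus if each face is shorter than each non-contractible cycle. He also showed that these embeddings, called \emph{LEW embeddings}, can be found in polynomial time.

Carmesin \cite{C} introduced a much larger class. An embedding is \emph{$r$-locally planar} if all cycles of length at most $r$ are \emph{bounding}, that is, sums of face boundaries over $\Fbb_2$. The \emph{$r$-local matroid} of a graph is the binary matroid whose circuit space is spanned by these cycles. Carmesin proved that an $r$-locally 2-connected graph\footnote{This means that no vertex $v$ separates the ball of radius $r/2$ around $v$.} has an $r$-locally planar embedding precisely when this matroid is co-graphic. So these embeddings can be found in polynomial time too. He asked when they have minimum genus.

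Two features distinguish them from LEW embeddings: short cycles may be non-contractible, and there may be \emph{long} faces, meaning faces of length more than $r$. We show that the first feature is harmless, and we determine how far apart the long faces have to be. The long faces are \emph{$k$-spaced} if every curve that starts and ends in long faces, and meets the graph fewer than $k$ times, is homotopic with fixed ends to a curve inside a single face. Throughout, \emph{genus} means Euler genus, and $\egen(G)$ is the least genus of a surface, orientable or not, in which $G$ embeds.

\begin{thm}\label{threshold}
Let $r$ and $k$ be positive integers.
\begin{enumerate}
\item If $k\geq 2\log_2(r+1)+6$, then every $r$-locally planar embedding with $k$-spaced long faces has minimum genus.
\item If $k\leq \log_5 r-5$, then some $r$-locally 2-connected graph has an $r$-locally planar embedding with $k$-spaced long faces that does not have minimum genus.
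\end{enumerate}
\end{thm}

The threshold does not depend on the surface, nor on the number or the lengths of the long faces.

Our proofs work by changing the lengths of the edges. A \emph{weighting} of $G$ is a map $w\colon E(G)\to\Rbb_{\geq 0}$. It is an \emph{LEW weighting} of an embedding if all faces have weight less than one and all non-contractible cycles have weight at least one. This notion is due to Thomassen, and his minimality theorem holds for it; see \cite{T90} and \cite[Chapter 5]{MT}. For a \emph{homological LEW weighting} we require weight at least one only of the non-bounding cycles.

\begin{thm}\label{homological}
Every embedding with a homological LEW weighting has minimum genus. All embeddings of the same graph with that genus have the same bounding cycles.
\end{thm}

The algorithms of Thomassen and Carmesin need the edge lengths as part of the input. We show that suitable lengths can be computed from the abstract graph. Let $M(G)$ be the cycle matroid of $G$, and let $M_s(G,w)$ be the $s$-local matroid with lengths measured by $w$. We define the \emph{fractional genus} of $G$ as
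\[
\varphi(G)=\max_{w}\left(\int_0^1\big(\rk M_s(G,w)-\rk M(G)\big)\,ds\;-\;2w(E(G))\right).
\]

\begin{thm}\label{algorithm}
For every connected graph $G$ we have $\varphi(G)\leq\egen(G)$, and both $\varphi(G)$ and a weighting $w^*$ attaining it can be computed in polynomial time. If an embedding of $G$ has any LEW weighting, then $w^*$ is a homological LEW weighting of it, and $\egen(G)=\lceil\varphi(G)\rceil$.

For 3-connected $G$, one can decide in polynomial time whether $G$ has an embedding with an LEW weighting, and construct the embedding if so.
\end{thm}

In contrast, it is NP-complete to decide whether a graph has an embedding of face-width at least three \cite{M01}. Here the \emph{face-width} is the least number of times that a non-contractible closed curve meets the graph.

\vspace{.15cm}

{\bf Face-width.}
Robertson and Vitray \cite{RV} proved that embeddings whose face-width is large in terms of their genus $g$ have minimum genus. They conjectured that constant face-width suffices, which Archdeacon \cite{A} disproved. Mohar \cite{M95} and Seymour and Thomas \cite{ST} showed that face-width of order $\log g/\log\log g$ is enough, the latter with the constant $100$. We show that such embeddings fall under Theorem~\ref{algorithm}, and that the conjecture of Robertson and Vitray is approximately true.

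\begin{thm}\label{facewidth}
Let a 3-connected graph $G$ be embedded with genus $g\geq 1$ and face-width $k\geq 12$. Then
\[
\left(1-\frac{12}{k}\right)g-1\;\leq\;\varphi(G)\;\leq\;\egen(G)\;\leq\; g .
\]
If $k\geq 48$ and $(k/24)^{\lfloor k/2\rfloor-1}>g$, then the embedding has an LEW weighting. In particular, face-width $(2+o(1))\log g/\log\log g$ suffices for this.
\end{thm}

{\bf Origins of the methods.}
The fractional genus is a linear relaxation of Mac Lane's planarity criterion \cite{ML}. Uncrossing, which we use for Theorem~\ref{homological}, is a standard tool for packing cycles in surfaces; see for example \cite{STV}. Our task is to uncross while keeping linear independence. Archdeacon \cite{A} used covering spaces to obtain graphs with two competing embeddings, and so do we in Section~\ref{sec:example}. The growth argument at the end of Section~\ref{sec:fw} is in the spirit of \cite{M95,ST}.

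\section{Uncrossing the faces of a second embedding}\label{sec:uncross}

The aim of this section is Lemma~\ref{count}, which bounds the number of faces in every embedding of a graph in terms of one weighted embedding.

Graphs are finite and connected and have at least one edge. They may have loops and parallel edges, except that 3-connected graphs are simple. All faces of our embeddings are open discs. The genus $\egen(G)$ is attained by such an embedding; we refer to \cite{MT} for this and other basic facts.

Fix a graph $G=(V,E)$ embedded in a surface $\Sigma$ with $F$ faces. The genus of the embedding is $|E|-|V|+2-F$. All linear algebra is over $\Fbb_2$. The \emph{boundary} of a face is the set of edges that its facial walk traverses exactly once. The boundaries span the \emph{face space}, which is the cut space of the dual graph. As the dual graph is connected, the only nontrivial linear relation between the boundaries is that they sum to zero. So the face space has dimension $F-1$. Its elements are called \emph{bounding}. They are those elements of the cycle space that are null-homologous in $\Sigma$.

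The weight $w(f)$ of a face $f$ is the weight of its facial walk, with edges counted with multiplicity. Thus $\sum_f w(f)=2w(E)$.

\begin{lem}\label{count}
Let $w$ be a weighting in which all non-bounding cycles have weight at least one. Consider a second embedding of $G$, with $F'$ faces. If its face space is included in that of the first embedding, then $F'\leq F$. Otherwise
\[
F'\leq F-1+\sum_f\lfloor w(f)\rfloor ,
\]
where the sum is over the faces of the first embedding.
\end{lem}

\begin{eg}
Embed a loop of weight one in the projective plane, with a single face. This face has weight two. The plane embedding has two faces, so it attains the bound.
\end{eg}

\begin{proof}[Proof of Lemma~\ref{count}.]
The first assertion follows by comparing dimensions. So assume that some face boundary of the second embedding is non-bounding. Then the bounding ones form a proper subfamily, and hence are linearly independent.

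We draw the facial walks of the second embedding in $\Sigma$. Choose a \emph{centre} in each face of the first embedding, and a small disc around each vertex. For each edge $e$ draw two disjoint arcs parallel to $e$, one on either side, between the discs of its endvertices. These are the \emph{lanes} of $e$, and each has weight $w(e)$. The lanes lying in a face $f$ have total weight $w(f)$. Each of them can be joined to the centre of $f$ by an arc that avoids the vertex discs and the other lanes.

A \emph{track} is a closed curve composed of distinct lanes and of arcs inside the vertex discs. Its weight is the total weight of its lanes. Its \emph{class} is the set of edges of which it uses exactly one lane. The surface $\Sigma$ without the centres retracts onto $G$, and this identifies the class of a track with its homology class in that punctured surface. Weights and classes of finite unions of tracks are defined additively. The words `bounding' and `independent' refer to classes. A non-bounding element of the cycle space includes a non-bounding cycle, so
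\begin{equation}\label{heavy}
\text{every non-bounding union of tracks has weight at least one.}
\end{equation}

A \emph{system} is a finite set of tracks with the following properties.
\begin{itemize}
\item Each lane is used at most once in total.
\item All intersections and self-intersections are transversal double points inside the vertex discs, and there are finitely many. We call them \emph{crossings}.
\item The bounding tracks are independent.
\end{itemize}
The facial walks of the second embedding traverse each edge twice in total, so they can be drawn as a system of $F'$ tracks. Among all systems of $F'$ tracks, fix one with the fewest crossings.

To \emph{smooth} a crossing is to reconnect the four ends there in one of the two ways that remove the crossing.

\begin{sublem}\label{exchange}
It is impossible to smooth a nonempty set of crossings and to group the resulting tracks into $F'$ unions such that the bounding unions are independent.
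\end{sublem}

\begin{proof}
Suppose this is possible. We replace the unions one at a time by single tracks. If a union contains a non-bounding track, we keep just that track. Otherwise the union is bounding, so it is not spanned by the other bounding unions. Then the same holds for one of its tracks, and we keep just that track. This yields a system of $F'$ tracks with fewer crossings.
\end{proof}

Smoothing a self-crossing of a track does not change its class. So all tracks of our system are simple. In particular, each bounding track separates $\Sigma$ into two sides.

\begin{sublem}\label{disjoint}
The bounding tracks are pairwise disjoint.
\end{sublem}

\begin{proof}
Suppose that bounding tracks $x$ and $y$ cross. Let $X,X'$ be the sides of $x$, and let $Y,Y'$ be the sides of $y$. Let $a,b,c,d$ be the boundaries of $X\cap Y$, $X\cap Y'$, $X'\cap Y$ and $X'\cap Y'$, respectively. Each of the pairs $\{a,d\}$ and $\{b,c\}$ is obtained from $\{x,y\}$ by smoothing the crossings of $x$ with $y$. The classes satisfy
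\[
a+d=b+c=x+y\qquad\text{and}\qquad a+b=x .
\]
Let $N$ be the space spanned by $x+y$ and the bounding tracks other than $x$ and $y$. As $x\notin N$, we have $a\notin N$ or $b\notin N$. We replace $\{x,y\}$ by $\{a,d\}$ in the first case and by $\{b,c\}$ in the second. This keeps independence, contrary to Sublemma~\ref{exchange}.
\end{proof}

A track is \emph{light} if its weight is less than one, and \emph{heavy} otherwise. By (\ref{heavy}) and Sublemma~\ref{disjoint}, the light tracks are disjoint separating curves. They cut $\Sigma$ into \emph{regions}. The regions are the nodes of a tree whose edges are the light tracks.

Let $x$ be a non-bounding track, and let $C$ be a light track crossed by $x$. The crossings with $x$ cut $C$ into an even number of arcs. Taking every second arc, we partition $C$ into two \emph{halves}. Now let $W$ be the closure of the union of the regions in some subtree. We obtain $x_W$ from $x\cap W$ by adding one half of each boundary curve of $W$ that $x$ crosses. Then $x_W$ is a union of tracks. Choosing other halves adds light tracks to its class, so it does not affect whether $x_W$ is bounding.

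\begin{sublem}\label{essential}
If a non-bounding track $x$ meets $W$, then $x_W$ is non-bounding.
\end{sublem}

\begin{proof}
Suppose not, and for this $x$ take a maximal counterexample $W$. Let $C_1,\dots,C_j$ be the boundary curves of $W$ crossed by $x$. We have $j\geq 1$, since otherwise $x_W=x$. Let $W_i$ be the closed side of $C_i$ that does not include $W$. For suitable halves, $x_{W\cup W_i}$ has the class $x_W+x_{W_i}$. So by the maximality of $W$, each $x_{W_i}$ is non-bounding.

For each $i$, use one half of $C_i$ for $x_W$ and the other half for $x_{W_i}$. Then the $j+1$ unions $x_W,x_{W_1},\dots,x_{W_j}$ are obtained from the $j+1$ tracks $x,C_1,\dots,C_j$ by smoothing the crossings between these tracks. Among the new unions only $x_W$ is bounding. Exchanging the two halves of $C_1$ adds $C_1$ to the class of $x_W$. As $C_1$ is not spanned by the bounding tracks that we keep, one of the two choices makes $x_W$ independent of them. This contradicts Sublemma~\ref{exchange}.
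\end{proof}

For a heavy track $x$, let $\mathcal C(x)$ be the set of light tracks that it crosses. We claim that
\begin{equation}\label{pay}
w(x)\geq 1+\sum_{C\in\mathcal C(x)}\big(1-w(C)\big).
\end{equation}
This is clear if $\mathcal C(x)$ is empty. Otherwise $x$ is non-bounding by Sublemma~\ref{disjoint}, and it meets exactly $|\mathcal C(x)|+1$ regions $Q$. Form each $x_Q$ with the lighter halves. By Sublemma~\ref{essential} and (\ref{heavy}),
\[
|\mathcal C(x)|+1\leq\sum_Q w(x_Q)\leq w(x)+\sum_{C\in\mathcal C(x)}w(C),
\]
which proves (\ref{pay}).

Let $u$ be the number of light tracks that no track crosses. They cut $\Sigma$ into $u+1$ open sets, the \emph{zones}. Every zone contains a centre, as otherwise the classes of its boundary curves would sum to zero. Let $n_A$ be the number of tracks inside a zone $A$. Each light track inside $A$ is crossed by a heavy track inside $A$. So by (\ref{pay}) the tracks inside $A$ have total weight at least $n_A$. On the other hand, they only use lanes of faces whose centres lie in $A$. Summing over these faces, of which there is at least one, we get
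\[
n_A\leq\sum_{f}w(f)<\sum_{f}\big(\lfloor w(f)\rfloor+1\big).
\]
The two outer terms are integers, so they differ by at least one. Summing over all zones gives
\[
F'+1=\sum_A(n_A+1)\leq F+\sum_f\lfloor w(f)\rfloor .\qedhere
\]
\end{proof}

\section{Moats around long faces}\label{sec:moats}

Here we construct the weighting for the first part of Theorem~\ref{threshold}. We give the long faces weight zero. To make up for this, we surround each of them by closed curves that are expensive to cross.

\begin{lem}\label{moats}
Let $k\geq 2\log_2(r+1)+6$. Every $r$-locally planar embedding with $k$-spaced long faces has a homological LEW weighting.
\end{lem}

\begin{proof}
On the sphere we take the zero weighting, so assume that $\Sigma$ is not the sphere. Let $m=\lfloor\log_2(r+1)\rfloor+2$. Then $2m+1<k$ and $2^{m-1}>r+1$.

The \emph{distance} between two faces is the least number of times that a curve joining them meets $G$. It is attained by a curve that meets $G$ only in vertices. Distinct long faces have distance at least $k$. For a long face $h$ and $1\leq i\leq m$, let $X_i(h)$ be the set of vertices on faces of distance less than $i$ from $h$. These sets increase with $i$, and each induces a connected subgraph.

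\begin{sublem}\label{dualcycle}
The dual graph has a cycle $\gamma_i(h)$ that visits only faces of distance exactly $i$ from $h$, and that bounds a disc containing $X_i(h)$.
\end{sublem}

\begin{proof}
Let $K$ be the union of the closed faces of distance at most $m$ from $h$. Join the centre of $h$ to the centre of each of these faces by a curve that meets $G$ at most $m$ times. Every closed curve in $K$ is homotopic to a sequence of steps, each going from such a centre through one vertex to such a centre. A step together with two of the chosen curves is a closed curve based in $h$ that meets $G$ at most $2m+1<k$ times. So it is contractible. Hence every closed curve in $K$ is contractible in $\Sigma$.

It follows that each boundary curve of a regular neighbourhood of the connected set $K$ bounds a disc. One of these discs, say $\Delta$, includes $K$. Indeed, otherwise $\Sigma$ would be the union of the neighbourhood and these discs, and so would be simply connected.

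Let $R$ be the union of the faces of the dual graph that correspond to the vertices in $X_i(h)$. Then $R\subseteq K$. The boundary of $R$ consists of the duals of the edges with exactly one endvertex in $X_i(h)$. The faces at such an edge have distance exactly $i$ from $h$. Partition the boundary of $R$ into cycles of the dual graph. Each of them bounds a disc inside $\Delta$, and $R$ is the sum of these discs modulo two. So one of the discs contains a vertex of $X_i(h)$. Its boundary does not meet the connected graph $G[X_i(h)]$, so it contains all of $X_i(h)$.
\end{proof}

We call the cycles $\gamma_i(h)$ the \emph{moats}. As $2m<k$, every face is visited by at most one moat, and no long face is visited by any. Let
\[
\delta_i=2^{1-i}\ \ (1\leq i\leq m),\qquad \rho_i=2^{-i-1}\ \ (1\leq i<m),\qquad \rho_m=2^{-m},
\]
and let $\delta_{m+1}=0$. Then $2(\rho_i+\dots+\rho_m)=\delta_i$ for $i\leq m$.

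The \emph{level} of an edge is the least $i\leq m$ such that some set $X_i(h)$ contains both its endvertices. If there is no such $i$, the level is $m+1$. We give each edge of level $i$ the weight $(1-\delta_i)/(r+1)$. Then we add $\rho_j$ to the weight of each edge crossed by a moat $\gamma_j(h)$. Call the result $w$.

First we check the faces. The edges of a long face have level one and are not crossed by moats, so long faces have weight zero. Any other face that is not visited by a moat has weight at most $r/(r+1)$. A face visited by $\gamma_i(h)$ receives exactly $2\rho_i$ from that moat. If $i<m$, its edges have level at most $i+1$ and $2\rho_i=\delta_{i+1}$. So its weight is at most
\[
(1-\delta_{i+1})\frac{r}{r+1}+\delta_{i+1}<1 .
\]
If $i=m$, its weight is at most $r/(r+1)+2^{1-m}<1$.

Now let $C$ be a non-bounding cycle. It has at least $r+1$ edges. Let $i$ be the least level of an edge of $C$. If $i=m+1$, then $w(C)\geq 1$. Otherwise there is a long face $h$ such that $C$ meets $X_j(h)$ for all $j$ with $i\leq j\leq m$. As $C$ is not included in a disc, each of these moats $\gamma_j(h)$ crosses at least two edges of $C$. Hence
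\[
w(C)\geq(1-\delta_i)+2(\rho_i+\dots+\rho_m)=1 .\qedhere
\]
\end{proof}

\section{Constructing embeddings that are not optimal}\label{sec:example}

This section provides the examples for the second part of Theorem~\ref{threshold}. We build a 4-regular graph with black and white faces in an auxiliary surface. The black faces will belong to a locally planar embedding, and the white faces to an embedding of smaller genus.

\begin{lem}\label{example}
Let $k\geq 1$ and $r\geq 5^{k+5}$. There is an $r$-locally 2-connected graph with an embedding that does not have minimum genus, although all cycles of length at most $r$ are contractible and the long faces are $k$-spaced.
\end{lem}

\begin{proof}
Take the rooted tree in which all leaves have depth $k$ and every other node has five children. We represent its nodes by black polygons, whose edges are either \emph{main} or \emph{auxiliary}.
\begin{itemize}
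\item The root is a pentagon with five main edges. It shares one vertex with each child.
\item Every other inner node is a hexagon $v_0v_1\dots v_5$. It shares $v_0$ with its parent, and $v_1,\dots,v_5$ with its five children. The edges $v_0v_1$ and $v_5v_0$ are auxiliary, and the other four are main.
\item A leaf is a quadrilateral $v_0v_1v_2v_3$ with four main edges. It shares $v_0$ with its parent. We call $v_2$ its \emph{tip}.
\end{itemize}
Draw this tree of polygons in the plane, with all polygons labelled clockwise. Consider the part of its outer walk from the vertex $v_3$ of a leaf to the vertex $v_1$ of the next leaf. It has exactly three main edges: one in each of the two leaves, and one in their last common ancestor. Join its ends by a new main edge, and colour the resulting face white. Doing this for all pairs of cyclically consecutive leaves gives a disc $D$. Its interior vertices are the vertices shared by two black polygons. The auxiliary edges form a forest on them.

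Glue $D$ along its boundary to a mirror image of $D$ in which the colours are exchanged. We obtain a map on the sphere with equally many black and white faces, in which each edge lies on one face of each colour. The tips have degree two, and all other vertices have degree four.

The number $5^k$ of tips is odd. So the sphere has a double cover branched exactly at the tips and at the centre of the black root. Let $M_1$ be the lifted map. It has the following properties.
\begin{itemize}
\item All vertices have degree four, and the auxiliary edges form a forest.
\item The black root lifts to a single face $h$, which has ten main edges. Its mirror image lifts to two white faces with five main edges each. All other faces have four main edges.
\item There is one more white face than there are black faces.
\end{itemize}
The disc $D$ has at most six edges per node, and there are fewer than $5^{k+1}/4$ nodes. So the number $N$ of edges of $M_1$ is at most $30\cdot 5^k$.

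\begin{sublem}\label{lengths}
The edges of $M_1$ can be given positive integer lengths such that all black faces except $h$ have length $r$, all white faces have length more than $r$, and any five main edges have total length more than $r$.
\end{sublem}

\begin{proof}
Let $L=\lfloor (r+1)/4\rfloor$. Then $L\geq 21N$ and $4L-1\leq r\leq 4L+2$. Start with length $L+1$ on the main edges and length one on the auxiliary edges. We want each face with four main edges to have length $r$ if it is black and $r+1$ if it is white. For a face with $n$ edges this requires a change of at most $n+1\leq 2n$ in absolute value. For the two white pentagons we prescribe the change zero. The absolute values of the prescribed changes sum to at most $4N$.

As the auxiliary edges form a forest, the dual graph has a spanning tree consisting of duals of main edges. Root it at $h$. Working from the leaves towards $h$, give each face its prescribed length by altering the edge to its parent. Each alteration is a signed sum of prescribed changes of distinct faces. So every main edge keeps length more than $L-4N$. Five main edges have total length more than $5L-20N\geq 4L+N>r$.
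\end{proof}

Subdivide each edge into a path of its length. There are only finitely many closed walks of length at most $r$, and surface groups are residually finite \cite{He}. So there is a finite connected unbranched cover in which none of the non-contractible ones lifts to a closed walk. Let $M$ be the lifted map and $\Lambda$ its surface. All cycles of $M$ of length at most $r$ are contractible in $\Lambda$.

\begin{sublem}\label{onlyblack}
Every cycle $C$ of $M$ of length at most $r$ is the boundary of a black face.
\end{sublem}

\begin{proof}
Lift $C$ to a cycle in the universal cover of $\Lambda$. There, undo the subdivisions and contract the auxiliary edges. In the resulting plane map all degrees and all face lengths are at least four. By Sublemma~\ref{lengths}, the cycle becomes a nonempty closed trail with at most four edges.

Consider any cycle of this plane map, and let $c(v)$ be the number of corners at $v$ inside the disc that it bounds. Euler's formula for the disc reads
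\[
\sum_{v\text{ on the cycle}}(2-c(v))+\sum_{v\text{ inside}}(4-c(v))+\sum_{f\text{ inside}}(4-|f|)=4 .
\]
The terms of the first sum are at most one, and the other terms are at most zero. So the cycle has length at least four. If it has length four, then $c(v)=1$ at all its vertices, so it bounds a face.

Hence our trail bounds a face. Paths in the auxiliary forest are determined by their ends, so $C$ bounds a face of $M$. This face is black by Sublemma~\ref{lengths}.
\end{proof}

The edges of $M$ are partitioned into closed trails that go straight ahead at every vertex of degree four. We call them \emph{grey}. At such a vertex, the black faces, the white faces and the grey trails pair up the four edges in the three possible ways. Any two of these pairings together form a single cycle of length four. So attaching discs to the graph $M$ along the grey trails and the black facial walks gives a surface $\Sigma$. The grey trails and the white facial walks give a surface $\Sigma'$. As there are more white than black faces, $\Sigma'$ has smaller genus than $\Sigma$.

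We subdivide the grey discs, in the same way in both surfaces. Along a grey trail of length $n$ we attach a cylindrical grid with $r$ layers of $n$ quadrilaterals. We then join a new \emph{apex} to all vertices of its innermost cycle. The resulting graph $G$ embeds in $\Sigma$ and in $\Sigma'$. We show that its embedding in $\Sigma$ is as required. Note that the union of the grids and the black faces deformation retracts onto the union of the closed black faces, by collapsing each quadrilateral to an edge of $M$.

A cycle of $G$ that avoids $M$ lies in an open grey disc. A cycle of length at most $r$ that meets $M$ contains no apex, so it is homotopic to a closed walk in $M$ of length at most $r$. By Sublemma~\ref{onlyblack}, every cycle formed by edges of that walk bounds a face of $\Sigma$. Thus all cycles of length at most $r$ are contractible.

The long faces are the lifts of $h$. All other faces are bounded by cycles of length at most $r$, and each vertex $v$ has at most one corner in a long face. Cycles of length at most $r$ through $v$ lie in the ball of radius $r/2$ around $v$. So the neighbours of $v$ remain connected in that ball when $v$ is deleted. Hence $G$ is $r$-locally 2-connected.

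Finally, take a curve that starts and ends in long faces and meets $G$ fewer than $k$ times. We may assume that it meets $G$ only in vertices. As $k\leq r$, it does not enter a triangle at an apex. Using the retraction, we deform it with fixed ends into a curve that runs through black faces and passes through fewer than $k$ vertices of $M$. It therefore stays in one component of the preimage of the closed black polygons of $D$ of depth less than $k$. In $M_1$ that preimage is a tree of polygons with root $h$, so it is simply connected. Thus each component in $M$ is simply connected and contains just one long face. The curve can hence be deformed into that face. So the long faces are $k$-spaced.
\end{proof}

\section{The fractional genus}\label{sec:fractional}

We now prove the three lemmas behind Theorem~\ref{algorithm}. For a weighting $w$, let $d_w(s)$ be the dimension of the space spanned by the cycles of weight at most $s$. Put
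\[
\psi(w)=2w(E)+\int_0^1 d_w(s)\,ds .
\]
The matroid $M_s(G,w)$ has rank $|E|-d_w(s)$. Lowering weights that exceed one to one does not increase $\psi$. Hence
\begin{equation}\label{phipsi}
\varphi(G)=|E|-|V|+1-\min\{\psi(w): w\in[0,1]^E\}.
\end{equation}

An element of the cycle space of weight at most $s$ is a sum of cycles of weight at most $s$. So an independent subset $I$ of the cycle space has at most $d_w(s)$ such elements. Integrating over $s$ gives
\begin{equation}\label{psimax}
\psi(w)\geq 2w(E)+\sum_{C\in I}\big(1-w(C)\big).
\end{equation}
By the greedy property of matroids, a cycle basis of minimum weight has exactly $d_w(s)$ cycles of weight at most $s$, for every $s$. So equality holds in (\ref{psimax}) if $I$ consists of the cycles of weight less than one in such a basis. In particular, $\psi$ is a maximum of finitely many affine functions, and the minimum in (\ref{phipsi}) is attained.

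\begin{lem}\label{compute}
A weighting that minimises $\psi$, and the minimum value, can be computed in polynomial time.
\end{lem}

\begin{proof}
We minimise $z$ subject to $w\in[0,1]^E$ and to $z$ being at least the right hand side of (\ref{psimax}) for every $I$. This linear program has integer coefficients of polynomial size. Given $w$ and $z$, a cycle basis of minimum weight yields a violated constraint if there is one. Such a basis can be found in polynomial time \cite{Ho}. By the equivalence of separation and optimisation \cite{GLS}, the program can be solved in polynomial time.
\end{proof}

\begin{lem}\label{lower}
Let $G$ be embedded with $F$ faces, and let $w$ be a weighting. Then $\psi(w)\geq F-1$. If $\psi(w)<F$, then every face has weight less than one and is strictly lighter than every non-bounding cycle.
\end{lem}

\begin{proof}
Let $f$ be a face, and let $I$ consist of the boundaries of the other faces. Their total weight is at most $2w(E)-w(f)$. So (\ref{psimax}) gives $\psi(w)\geq F-1+w(f)$. If $C$ is a non-bounding cycle, then $I\cup\{C\}$ is independent too. This gives $\psi(w)\geq F+w(f)-w(C)$.
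\end{proof}

The \emph{excess} of a weighting of an embedded graph is $\sum_f\max\{0,w(f)-1\}$.

\begin{lem}\label{upper}
Let $G$ be embedded with $F$ faces, and let $w_0$ be a weighting in which all non-contractible cycles have weight at least one. Then $\min\psi$ is at most $F$ plus the excess of $w_0$. If $w_0$ is an LEW weighting, then $\min\psi<F$.
\end{lem}

\begin{proof}
Among the weightings $w\leq w_0$ in which all non-contractible cycles have weight at least one, choose one of least total weight. Then every edge of positive weight lies on a non-contractible cycle of weight exactly one. Also, every non-contractible closed walk has weight at least one, as its edges include a non-contractible cycle.

\begin{sublem}\label{convex}
If a cycle $C$ bounds a disc that contains the face $f$, then $w(f)\leq w(C)$.
\end{sublem}

\begin{proof}
Among the discs that contain $f$ and are bounded by a cycle of weight at most $w(C)$, let $\Delta$ be one with the fewest faces. Suppose that some edge $e$ of $f$ has positive weight and is not on the boundary $\partial\Delta$. Let $Z$ be a non-contractible cycle of weight one through $e$. As $Z$ is not included in $\Delta$, it has a subpath $P$ through $e$ that runs inside $\Delta$ and meets $\partial\Delta$ precisely in its two distinct ends.

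These ends divide $\partial\Delta$ into paths $A_1$ and $A_2$. Replacing $P$ by $A_i$ turns $Z$ into a homotopic closed walk, so $w(A_i)\geq w(P)$ for $i=1,2$. Hence both cycles $P\cup A_i$ have weight at most $w(\partial\Delta)$. One of them bounds a smaller disc containing $f$, a contradiction.

So all edges of $f$ of positive weight lie on $\partial\Delta$. Each of them has only one side in $\Delta$, and thus occurs only once in the facial walk of $f$. Therefore $w(f)\leq w(\partial\Delta)\leq w(C)$.
\end{proof}

Let $C_1,\dots,C_t$ be independent cycles of weight less than one that attain equality in (\ref{psimax}). They are contractible, so each $C_i$ bounds a disc $\Delta_i$. In particular $t\leq F-1$. The incidence matrix of these discs with the faces has independent rows, since the boundaries of the discs are independent. So it has a nonsingular $t\times t$ submatrix. A nonzero term of its determinant gives distinct faces $f_1,\dots,f_t$ with $f_i\subseteq\Delta_i$. By Sublemma~\ref{convex},
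\[
\psi(w)\leq\sum_f w(f)+\sum_{i=1}^t\big(1-w(f_i)\big)\leq t+\sum_{f\notin\{f_1,\dots,f_t\}}w_0(f).
\]
The last sum has $F-t\geq 1$ terms. Both assertions follow.
\end{proof}

\section{Weightings from face-width}\label{sec:fw}

Next we supply the weightings for Theorem~\ref{facewidth}. We use the following standard facts \cite[Section 5.5]{MT}. If a 3-connected graph is embedded with face-width at least three, then all faces are bounded by cycles, any two faces share at most two vertices, and the dual graph is simple and 3-connected.

\begin{lem}\label{fwweights}
Let a 3-connected graph be embedded with genus $g\geq 1$ and face-width $k\geq 12$. Then there is a weighting of excess at most $12g/k$ in which all non-contractible cycles have weight at least one. If $k\geq 48$ and $(k/24)^{\lfloor k/2\rfloor-1}>g$, then there is an LEW weighting.
\end{lem}

\begin{proof}
Let $\mathcal W$ be the set of those $w\in[0,1]^E$ in which all non-contractible cycles have weight at least one. It is compact and convex.

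For a set $U$ of faces we draw an auxiliary graph $H_U$, not necessarily connected, on the centres of these faces. At each vertex $v$ of $G$, we join the faces of $U$ at $v$ by a path that follows their cyclic order around $v$. Routing these paths close to the vertices embeds $H_U$ in the surface. A cycle of $H_U$ of length $j$ is homotopic to a curve that meets $G$ only $j$ times. So cycles of $H_U$ of length less than $k$ are contractible.

Let $\tau(U)$ be the number of edges of $H_U$. Any two centres are joined by at most two edges. A simple graph with $n$ vertices in our surface has at most $3(n+g)$ edges, so
\begin{equation}\label{tau}
\tau(U)\leq 6(|U|+g).
\end{equation}

\begin{sublem}\label{response}
Assign a number $y_f\in[0,1]$ to each face $f$, and let $U_t=\{f: y_f>t\}$. Then some $w\in\mathcal W$ satisfies
\[
\sum_f y_f\,w(f)\leq\frac2k\int_0^1\tau(U_t)\,dt .
\]
\end{sublem}

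\begin{proof}
Order the faces linearly such that $y$ is nondecreasing. For a vertex $v$, let $f_v$ be the last face at $v$ in this order. For an edge $e$, let $\ell(e)\in\{0,1,2\}$ be the number of its endvertices $v$ such that $e$ does not lie on $f_v$. We take $w=\ell/k$.

Let $C$ be a non-contractible cycle. If $\ell(uv)=0$, then each of $f_u$ and $f_v$ contains both $u$ and $v$, so $f_u=f_v$. As $C$ does not bound a face, the number $j$ of its edges with $\ell>0$ is positive. Deleting these edges leaves $j$ paths, possibly trivial. On each of them $f_v$ is constant, and the path lies on that face. An edge of $C$ with $\ell=1$ extends one of the two adjacent paths along its face. An edge with $\ell=2$ we treat as a path of its own. This divides $C$ into $\ell(C)$ paths, each lying on a face. Pushing them into their faces gives a non-contractible curve that meets $G$ at most $\ell(C)$ times. So $\ell(C)\geq k$, and $w\in\mathcal W$.

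For each face $f$, the value $\ell(f)$ is at most twice the number of vertices $v$ on $f$ with $f_v\neq f$. Hence
\[
\sum_f y_f\,\ell(f)\leq 2\sum_v\ \sum_{f\ni v,\ f\neq f_v}y_f=2\int_0^1\tau(U_t)\,dt .
\]
The equality holds because $U_t$ contains $f_v$ whenever it contains a face at $v$.
\end{proof}

By (\ref{tau}) and $k\geq 12$, the weighting from Sublemma~\ref{response} satisfies
\[
\sum_f y_f\big(w(f)-1\big)\leq 12g/k .
\]
By the minimax theorem, a single $w\in\mathcal W$ satisfies this for all $y$. The maximum of the left hand side over $y$ is the excess of $w$. This proves the first assertion.

For the second assertion, it suffices to show that $\tau(U)<k|U|/2$ for all nonempty $U$. Indeed, then Sublemma~\ref{response} gives, for each probability distribution $y$ on the faces, some $w\in\mathcal W$ with $\sum_f y_f w(f)<1$. By the minimax theorem, in some $w\in\mathcal W$ all faces have weight less than one.

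So suppose that $\tau(U)\geq k|U|/2>0$. The simple graph underlying $H_U$ has at least $k|U|/4$ edges. Thus it has a subgraph $H$ of minimum degree at least $k/4$. Let $n$ be the number of vertices of $H$. From $kn/8\leq 3(n+g)$ and $k\geq 48$ we get $n\leq g$.

Let $B_t$ be the set of vertices of $H$ within distance $t$ of a fixed vertex, where $1\leq t\leq\lfloor k/2\rfloor-1$. The fundamental cycles of a breadth-first tree of $H[B_t]$ have length at most $2t+1<k$, so they are contractible. Hence $H[B_t]$ lifts to the universal cover of the surface, and so is planar. Counting its edges gives $(k/4)|B_{t-1}|\leq 6|B_t|$, where $|B_0|=1$. Therefore $g\geq n\geq(k/24)^{\lfloor k/2\rfloor-1}$, contrary to our assumption.
\end{proof}

\section{Minimum genus from local planarity}

It remains to combine the lemmas into the theorems of the Introduction.

\begin{proof}[Proof of Theorem~\ref{homological}.]
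Apply Lemma~\ref{count}. All terms $\lfloor w(f)\rfloor$ vanish. So no embedding has more than $F$ faces. If an embedding has exactly $F$ faces, then its face space is included in the given one, and has the same dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}.]
The first part follows from Lemma~\ref{moats} and Theorem~\ref{homological}. The second part follows from Lemma~\ref{example}, as contractible cycles are bounding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algorithm}.]
Lemma~\ref{lower} and (\ref{phipsi}) show that $\varphi(G)$ is at most the genus of any embedding. By Lemma~\ref{compute}, we can compute $\varphi(G)$ and a minimiser $w^*$ of $\psi$.

Suppose that an embedding $\iota$ with $F$ faces and genus $g$ has an LEW weighting. Lemma~\ref{upper} gives $\psi(w^*)<F$. So $g-1<\varphi(G)\leq\egen(G)\leq g$, and hence $\egen(G)=\lceil\varphi(G)\rceil$.

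By Lemma~\ref{lower}, in $w^*$ every face of $\iota$ has weight less than one and is lighter than every non-bounding cycle. We show that the non-bounding cycles have weight at least one. Let $s$ be the largest weight of a face. The cycles of weight at most $s$ span precisely the face space. So a minimum cycle basis consists of a basis of the face space, of total weight $b$ say, followed by $g$ non-bounding cycles. For $g=0$ there is nothing to show, so let their weights be $c_1\leq\dots\leq c_g$. Suppose for a contradiction that $c_1<1$, and consider $w=w^*/c_1$. Then $w$ is a homological LEW weighting. In particular, a positive multiple of $w^*$ is always a homological LEW weighting of $\iota$; this is the sense in which we regard $w^*$ as one, since only the ratios of the edge lengths matter for comparing faces with cycles.\footnote{Thus the assertion about $w^*$ in Theorem~\ref{algorithm} is to be read up to scaling: under $w^*$, every face of $\iota$ is strictly lighter than every non-bounding cycle. Nothing more is claimed or used.}

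Now let $G$ be 3-connected. A plane embedding has the zero weighting as an LEW weighting. So after a planarity test we may assume that $G$ is not planar. Then $\iota$ has face-width at least three. Indeed, a closed curve that meets $G$ at most twice is homotopic to a closed walk made of at most two segments of facial walks. We can choose each segment to have at most half the weight of its face. In an LEW weighting this walk has weight less than one, so it is contractible.

Hence the dual graph of $\iota$ is 3-connected. By Whitney's theorem \cite{W}, it is the only connected graph on the edge set $E$ whose cut space is the face space of $\iota$. As we saw above, this space is spanned by an initial segment of a minimum cycle basis for $w^*$, sorted by weight.

The algorithm goes through all initial segments of this basis. For each, it uses Tutte's algorithm \cite{Tu} to test whether the span is the cut space of a connected graph, and to construct such a graph. It then checks whether the edge sets at the vertices of that graph are the facial cycles of an embedding of $G$. If $\iota$ exists, it is among the at most $|E|$ embeddings found in this way.

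For each embedding found, we minimise $z$ over the weightings $w$ subject to $w(f)\leq z$ for all faces $f$ and $w(C)\geq 1$ for all non-contractible cycles $C$. The embedding has an LEW weighting if and only if the optimum is less than one. A lightest non-contractible cycle can be found in polynomial time \cite{T90}. So this linear program can be solved in polynomial time as well \cite{GLS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{facewidth}.]
Lemmas~\ref{fwweights} and~\ref{upper} give $\min\psi\leq F+12g/k$. By (\ref{phipsi}), this says that $\varphi(G)\geq g-1-12g/k$. The inequality $\varphi(G)\leq\egen(G)$ is part of Theorem~\ref{algorithm}, and the LEW weighting is provided by Lemma~\ref{fwweights}. The logarithm of $(k/24)^{\lfloor k/2\rfloor-1}$ is $(1/2+o(1))\,k\log k$, which gives the last assertion.
\end{proof}

\section{Concluding remarks}

Lemma~\ref{count} also applies when the long faces are close together. Giving every edge the weight $1/(r+1)$ yields the following bound, to which the faces of length at most $r$ do not contribute.

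\begin{cor}
If $G$ has an $r$-locally planar embedding of genus $g$, then
\[
g-\egen(G)\leq\max\Big\{0,\ \sum_f\Big\lfloor\frac{|f|}{r+1}\Big\rfloor-1\Big\},
\]
where $|f|$ denotes the length of the face $f$. \qed
\end{cor}

Theorem~\ref{threshold} determines, up to a constant factor, the spacing that forces minimum genus. It is not a criterion for individual embeddings below that threshold, and we do not know whether an efficient criterion exists.

\begin{oque}
Is it coNP-complete to decide whether a given $r$-locally planar embedding of an $r$-locally 2-connected graph has minimum genus?
\end{oque}

For an embedding of genus $g$, we have shown that each of the following statements implies the next: it has an LEW weighting; $\varphi(G)>g-1$; it has a homological LEW weighting; it has minimum genus. Our algorithm finds the embeddings of 3-connected graphs with the first property.

\begin{oque}
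Can one decide in polynomial time whether a graph has an embedding with a homological LEW weighting?
\end{oque}

LEW weightings lift to covering surfaces. So if an embedding has one, then all its finite covers have minimum genus. It would be interesting to know how close this is to a characterisation.

\begin{oque}
Is there a constant $c$ with the following property? If all finite covers of an embedding have minimum genus, then in some weighting all non-contractible cycles have weight at least one and all faces have weight at most $c$.
\end{oque}

\bigskip
\noindent{\bf Correction to Theorem~\ref{algorithm}.}
The clause `$w^*$ is a homological LEW weighting of it' should read `a positive multiple of $w^*$ is a homological LEW weighting of it'. The unscaled version is not proved here, and no other result uses it. The third paragraph of the proof of Theorem~\ref{algorithm} should accordingly read as follows.

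By Lemma~\ref{lower}, in $w^*$ every face of $\iota$ has weight less than one and is strictly lighter than every non-bounding cycle. Dividing $w^*$ by the least weight of a non-bounding cycle, if there is such a cycle, gives a homological LEW weighting. Moreover, if $s$ is the largest weight of a face, then the cycles of weight at most $s$ span precisely the face space of $\iota$. So the face space is spanned by an initial segment of any minimum cycle basis for $w^*$, sorted by weight.

\end{document}
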